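\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal B}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\boldsymbol\gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Asymptotic stability of $N$-solitons]{Asymptotic stability of $N$-solitons in the cubic NLS equation without Riemann--Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Saalmann's theorem that $N$-solitons of the focusing cubic Schr\"odinger equation on the line are asymptotically stable under perturbations in $L^{2,s}$, $s>1/2$, with an $L^\infty$ error of order $|t|^{-1/2}$. The solitons are removed by Darboux transformations, and their shifts are controlled by one local conservation law.
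\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
 \ii u_t+u_{xx}+2|u|^2u=0,\qquad (x,t)\in\R\times\R .
\end{equation}
Small localized solutions decay like free waves, at the rate $|t|^{-1/2}$ in $L^\infty$. Larger ones may contain solitons, which do not decay. Write $\|u\|_{L^{2,s}}=\|\langle x\rangle^su\|_{L^2}$ and let $\C^+$ be the open upper half-plane. Our aim is a short proof of the following result of Saalmann \cite[Theorem 1.1]{Saa}.

\begin{thm}\label{thm:main}
Let $s\in(1/2,1]$, and let $u^{(sol)}$ be the $N$-soliton with distinct poles $z_1,\dots,z_N\in\C^+$ and coupling constants $c_1,\dots,c_N\in\C\setminus\{0\}$. There are $\varepsilon_0,C>0$ with the following property. If
\[
 \epsilon:=\|u_0-u^{(sol)}(\cdot,0)\|_{L^{2,s}}<\varepsilon_0
\]
and $u$ solves \eqref{nls} with $u(\cdot,0)=u_0$, then there are $N$-solitons $u^{(sol)}_\pm$, with parameters $(z_1',\dots,z_N';c_1^\pm,\dots,c_N^\pm)$, such that
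\begin{gather}
 \|u(\cdot,t)-u^{(sol)}_\pm(\cdot,t)\|_{L^\infty}\le C\epsilon|t|^{-1/2}\qquad\text{for }\pm t\ge1,\label{main1}\\
 |z_j-z_j'|+|c_j-c_j^\pm|\le C\epsilon\qquad\text{for }1\le j\le N.\label{main2}
\end{gather}
\end{thm}

The genericity assumption on $u_0$ made in \cite{Saa} is not needed, and the poles may have equal real parts. We also recover the values of the parameters found in \cite{Saa}. The $z_j'$ are the poles of $u_0$. If $r$ and $c_j'$ denote its reflection coefficient and coupling constants, then
\begin{equation}\label{Lambda}
 c_j^\pm=c_j'(\Lambda_j^\pm)^2,\qquad
 \Lambda_j^\pm=\exp\Big(\mp\frac1{2\pi\ii}\int_{\mp\infty}^{\re z_j'}\frac{\log(1+|r(\lambda)|^2)}{\lambda-z_j'}\,d\lambda\Big).
\end{equation}

The case $N=1$ is due to Cuccagna and Pelinovsky \cite{CuP}, who built on Deift and Park \cite{DP}. Contreras and Pelinovsky \cite{CoP} proved orbital stability for all $N$. Borghese, Jenkins and McLaughlin \cite{BJM} obtained finer asymptotics for data in $H^1\cap L^{2,1}$, and Huang, Ling and Su \cite{HLS} treated the coupled equation in that class. The asymptotic results just listed all rest on inverse scattering and steepest descent for a Riemann--Hilbert problem. In \cite{Saa} that problem is modified seven times, using a parabolic cylinder model and a $\overline\partial$-problem. For a single soliton there are also perturbative proofs which do not rely on integrability \cite{LL,Li}.

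We follow a route suggested for $N=1$ by Mizumachi and Pelinovsky \cite{MP} (see the discussion in \cite[Section 1]{CuP}): remove the solitons, apply the small data theory of Hayashi and Naumkin \cite{HN}, and put the solitons back. Koch and Yu \cite{KY} carried out such a plan for the sine-Gordon kink. Maps that add and remove solitons are studied in depth in \cite{MP,CoP,KT}.

The obstacle on this route is that the small solution shifts the position and phase of each soliton. The shift is governed by the logarithm $L$ of one component of a Jost function, and we have to show that $L$ converges along the path of the soliton at the rate $t^{-1/2}$. The derivatives of $L$ are quadratic in the small solution, so they are nominally of size $t^{-1}$, which is not integrable. However, $L_t$ is essentially a momentum density. Its average over an interval of length $\sqrt t$ is controlled by a local $\dot H^{1/2}$ norm, and turns out to be $O(t^{-3/2})$. This estimate, Proposition \ref{prop:L}, takes the place of the whole steepest descent analysis. We have not found it in the literature. The other ingredients are known in substance, and we prove them in the form needed. No inverse scattering and no regularity of $r$ enter the proof.

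Section \ref{sec:lax} fixes the notation and Section \ref{sec:darboux} treats the Darboux transformation. Sections \ref{sec:small} and \ref{sec:riccati} deal with small solutions and their Jost functions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Formula \eqref{Lambda}, which that proof does not use, is derived in Section \ref{sec:constants}.

\section{The Lax Pair and Jost Functions}\label{sec:lax}

The case $s=1$ of Theorem \ref{thm:main} follows from the case $s=3/4$, so we assume $1/2<s<1$ from now on. Note that $L^{2,s}\subset L^1$. We quote two standard facts about the Cauchy problem.
\begin{enumerate}[(A)]
\item For $u_0\in L^2$ there is a unique solution in $C(\R;L^2)\cap L^4_{loc}(\R;L^\infty)$. It conserves the $L^2$ norm, and $u(\cdot,t)\in L^2$ depends continuously on $u_0$. If $\|u_0\|_{L^2}$ is small, then $\|u\|_{L^4([0,1];L^\infty)}\le C\|u_0\|_{L^2}$. See \cite{Tsu,Caz}.
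\item If $u_0$ is in the Schwartz class $\mathcal S$, then $u\in C^\infty(\R;\mathcal S)$. See \cite{HNT}. We call such $u$ a \emph{Schwartz solution}.
\end{enumerate}

For smooth $u$, equation \eqref{nls} is the compatibility condition of the Lax pair \cite{ZS}
\begin{equation}\label{lax}
 \psi_x=U\psi,\qquad \psi_t=V\psi,
\end{equation}
where $\sigma_3=\diag(1,-1)$ and
\[
 Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad U=-\ii z\sigma_3+Q,\qquad V=2zU+W,\qquad W=\ii\sigma_3(Q_x-Q^2).
\]
For $u\in L^1$ and $\im z\ge0$ the \emph{Jost functions} $m^\pm=m_u^\pm(x;z)\in\C^2$ are defined by
\begin{equation}\label{volterra}
\begin{aligned}
 m^-(x)&=e_1+\int_{-\infty}^x\diag\big(1,e^{2\ii z(x-y)}\big)Q(y)m^-(y)\,dy,\\
 m^+(x)&=e_2-\int_x^{\infty}\diag\big(e^{2\ii z(y-x)},1\big)Q(y)m^+(y)\,dy.
\end{aligned}
\end{equation}
The $n$-th powers of these Volterra operators have norm at most $\|u\|_{L^1}^n/n!$ on bounded continuous functions, so the Neumann series converge. Equivalently, $e^{\pm\ii zx}m^\pm$ are the unique solutions of $\psi_x=U\psi$ with $m^-\to e_1$ as $x\to-\infty$ and $m^+\to e_2$ as $x\to+\infty$. In particular $m^\pm$ vanish nowhere. We put
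\[
 a(z)=\det[m^-,m^+],\qquad b(z)=\lim_{x\to+\infty}e^{-2\ii zx}m_2^-\quad(z\in\R),\qquad r=b/a .
\]
The determinant does not depend on $x$. If $\im z>0$, then $m_2^-$ and $m_1^+$ tend to $0$ at both ends of the line, and so
\begin{equation}\label{limits}
 m^-\to a\,e_1\quad(x\to+\infty),\qquad m^+\to a\,e_2\quad(x\to-\infty).
\end{equation}
The zeros $z_j\in\C^+$ of $a$ are called \emph{poles}. At a pole we have $e^{-\ii z_jx}m^-=\gamma_je^{\ii z_jx}m^+$ for some $\gamma_j\ne0$. If the zero is simple, the \emph{coupling constant} is $c_j=\gamma_j/a'(z_j)$. The \emph{$N$-soliton} with parameters $(z_j;c_j)$ is the solution whose initial datum has $r\equiv0$ and exactly these poles and coupling constants. These are the conventions of \cite{Saa}.

\begin{lem}\label{lem:jost}
As functions of $(u,z)\in L^{2,s}\times\C^+$, the vectors $m^\pm\in L^\infty$, their components $m_2^-,m_1^+\in L^{2,s}$, and the number $a$ are of class $C^1$ in the real sense and holomorphic in $z$.
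\end{lem}

\begin{proof}
The Volterra operators in \eqref{volterra} are real-linear in $u$ and holomorphic in $z$. This gives the claim for $m^\pm$ and $a$. Next,
\begin{equation}\label{kz}
 m_2^-=-k_z*(\bar um_1^-),\qquad k_z(x):=e^{2\ii zx}\mathbf 1_{x>0},
\end{equation}
and $\|k*f\|_{L^{2,s}}\le C\|\langle x\rangle^sk\|_{L^1}\|f\|_{L^{2,s}}$. This gives the claim for $m_2^-$, and $m_1^+$ is treated in the same way.
\end{proof}

Now let $u$ be a Schwartz solution and set
\[
 \phi=2\ii zx+4\ii z^2t,\qquad \Phi^\pm=e^{\pm\phi/2}m^\pm .
\]
Then $\Phi^\pm$ solve both equations in \eqref{lax}. Indeed, by compatibility $\Phi^\pm_t-V\Phi^\pm$ solves the first one. Its product with $e^{\mp\phi/2}$ tends to $0$ as $x\to\pm\infty$, so this product solves the homogeneous Volterra equation and vanishes. As $\tr V=0$, it follows that $a=\det[\Phi^-,\Phi^+]$ is independent of $t$.

\section{Adding and Removing the Poles}\label{sec:darboux}

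For $0\neq\psi\in\C^2$ let $\Pi[\psi]=\psi\psi^*/|\psi|^2$ be the orthogonal projection onto $\C\psi$. These projections form a two-dimensional sphere $\mathbb P$. The first lemma is the classical Darboux transformation \cite{MS}.

\begin{lem}\label{lem:darboux}
Let $\psi\ne0$ solve the first equation in \eqref{lax} for the potential $u$ at $z=\zeta\in\C^+$. Put
\[
 \tilde u=u+4\im\zeta\;\Pi[\psi]_{12},\qquad D(z)=1-\frac{\zeta-\bar\zeta}{z-\bar\zeta}\,\Pi[\psi].
\]
For $z\ne\bar\zeta$, multiplication by $D(z)$ maps solutions of that equation for $u$ to solutions for $\tilde u$. If $u$ is a smooth solution of \eqref{nls} and $\psi$ solves both equations in \eqref{lax}, then the same holds for the second equation, and $\tilde u$ is a smooth solution of \eqref{nls}.
\end{lem}

\begin{proof}
Write $(z-\bar\zeta)D=z-S$, with $S=\bar\zeta+(\zeta-\bar\zeta)\Pi[\psi]$. We have to show that
\[
 X(z)=\tilde U(z-S)-(z-S)U+S_x,\qquad Y(z)=\tilde V(z-S)-(z-S)V+S_t
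\]
vanish. The vector $\psi^\perp=(-\bar\psi_2,\bar\psi_1)^T$ solves the same equations as $\psi$, but at $z=\bar\zeta$. Differentiating $(\zeta-S)\psi=0$ and $(\bar\zeta-S)\psi^\perp=0$ gives $X(\zeta)\psi=X(\bar\zeta)\psi^\perp=0$, and likewise for $Y$. It therefore suffices to show that $X$ and $Y$ do not depend on $z$.

By the definition of $\tilde u$, the off-diagonal part of $S$ is $S^o=\frac\ii2\sigma_3(\tilde Q-Q)$. The polynomial $X$ has degree at most one, and its linear coefficient is $\tilde Q-Q+2\ii\sigma_3S^o=0$. Hence $X=0$, that is, $S_x=\tilde QS-SQ$. It follows that $Y$ has degree at most one, with linear coefficient $\tilde W-W-2S_x$. This vanishes too, because the off-diagonal and diagonal parts of $2S_x$ are
\[
 2S^o_x=\ii\sigma_3(\tilde Q-Q)_x\qquad\text{and}\qquad 2(\tilde QS^o-S^oQ)=-\ii\sigma_3(\tilde Q^2-Q^2).
\]
Finally, $D(z)$ is invertible for $z\ne\zeta,\bar\zeta$. So the pair $\tilde U,\tilde V$ is compatible and $\tilde u$ solves \eqref{nls}.
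\end{proof}

Let $q\in L^{2,s}$, $\zeta\in\C^+$ and $\gamma\in\C\setminus\{0\}$, and assume $a_q(\zeta)\ne0$. We add a pole to $q$ by setting
\begin{equation}\label{add}
 \B_{\zeta,\gamma}\,q=q+4\im\zeta\;\Pi[\Psi]_{12},\qquad
 \Psi=e^{-\ii\zeta x}m_q^-(x;\zeta)-\gamma e^{\ii\zeta x}m_q^+(x;\zeta).
\end{equation}

\begin{lem}\label{lem:add}
The function $u=\B_{\zeta,\gamma}\,q$ belongs to $L^{2,s}$ and depends continuously on $(q,\zeta,\gamma)$. With $D$ formed from $\Psi$,
\[
 m_u^\pm=Dm_q^\pm,\qquad a_u=\frac{z-\zeta}{z-\bar\zeta}\,a_q,\qquad b_u=b_q,\qquad
 e^{-\ii\zeta x}m_u^-(x;\zeta)=\gamma e^{\ii\zeta x}m_u^+(x;\zeta).
\]
\end{lem}

\begin{proof}
On $x\ge0$ the vector $\Psi$ is parallel to $n=m_q^--\gamma e^{2\ii\zeta x}m_q^+$. This vector is bounded, vanishes nowhere, and tends to $a_q(\zeta)e_1$ by \eqref{limits}. Thus $\inf_{x\ge0}|n|>0$. Since $\Pi[\Psi]_{12}=n_1|n|^{-2}\,\bar n_2$, Lemma \ref{lem:jost} shows that $\Pi[\Psi]_{12}$ lies in $L^{2,s}(\R_+)$ and depends continuously on the data. On $x\le0$ we argue in the same way with $m_q^+-\gamma^{-1}e^{-2\ii\zeta x}m_q^-$.

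We have also found that $\Pi[\Psi]\to\Pi[e_1]$ as $x\to+\infty$ and $\Pi[\Psi]\to\Pi[e_2]$ as $x\to-\infty$. Hence $Dm_q^\pm$ have the limits that characterize $m_u^\pm$, and Lemma \ref{lem:darboux} gives the first identity. The other three follow, in order, from $\det D=(z-\zeta)/(z-\bar\zeta)$, from the limit of $D$ as $x\to+\infty$, and from $D(\zeta)\Psi=0$.
\end{proof}

\begin{lem}\label{lem:remove}
Let $u_*=\B_{\zeta_*,\gamma_*}q_*$. Every $u$ sufficiently close to $u_*$ in $L^{2,s}$ is of the form $u=\B_{\zeta,\gamma}\,q$, with
\[
 \|q-q_*\|_{L^{2,s}}+|\zeta-\zeta_*|+|\gamma-\gamma_*|\le C\|u-u_*\|_{L^{2,s}}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:add}, $\zeta_*$ is a simple zero of $a_{u_*}$. Lemma \ref{lem:jost} and the implicit function theorem provide a zero $\zeta$ of $a_u$ which is a $C^1$ function of $u$. At this zero,
\[
 \psi:=e^{-\ii\zeta x}m_u^-=\gamma e^{\ii\zeta x}m_u^+ ,
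\]
and evaluation at $x=0$ shows that $\gamma$ is a $C^1$ function of $u$ as well. Define
\[
 q=u+4\im\zeta\;\Pi[\psi]_{12}.
\]
On $x\le0$ we have $\Pi[\psi]_{12}=m_1^-|m^-|^{-2}\,\overline{m_2^-}$, and $|m^-|$ is bounded below there, uniformly for $u$ near $u_*$. On $x\ge0$ there is a similar formula in terms of $m^+$. By Lemma \ref{lem:jost}, $q\in L^{2,s}$ is a $C^1$ function of $u$.

Suppose $u=u_*$, and let $\Psi_*$ be the vector in \eqref{add} for $(q_*,\zeta_*,\gamma_*)$. By Lemma \ref{lem:add}, $\gamma=\gamma_*$ and $\psi$ lies in the range of $D(\zeta_*)=1-\Pi[\Psi_*]$. So $\Pi[\psi]=1-\Pi[\Psi_*]$ and $q=q_*$. This proves the estimate, and by continuity $a_q(\zeta)\ne0$ for $u$ near $u_*$.

It remains to identify $u$. Take a second solution $\varphi$ for the potential $u$ at $\zeta$, with $\det[\psi,\varphi]=1$. By Lemma \ref{lem:darboux}, $\Psi=(1-\Pi[\psi])\varphi$ is a solution for the potential $q$ at $\zeta$. It is orthogonal to $\psi$, so $u=q+4\im\zeta\;\Pi[\Psi]_{12}$. Also $|\Psi|=1/|\psi|$ is unbounded at both ends of the line, so $\Psi$ is not a multiple of $e^{-\ii\zeta x}m_q^-$ or of $e^{\ii\zeta x}m_q^+$. Hence $u=\B_{\zeta,\tilde\gamma}\,q$ for some $\tilde\gamma\ne0$, and $\tilde\gamma=\gamma$ by Lemma \ref{lem:add}.
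\end{proof}

We now iterate. Let $\bz=(z_1,\dots,z_N)$ consist of distinct points of $\C^+$, let $\bg=(\gamma_1,\dots,\gamma_N)$ have nonzero entries, and put
\[
 \B_{\bz,\bg}=\B_{z_N,\gamma_N}\circ\dots\circ\B_{z_1,\gamma_1},\qquad A_\bz(z)=\prod_{j=1}^N\frac{z-z_j}{z-\bar z_j}.
\]
By Lemma \ref{lem:add}, $\B_{\bz,\bg}\,q$ is defined whenever all $a_q(z_j)\ne0$. It has $a=A_\bz a_q$ and $b=b_q$, and its Jost solutions are proportional at $z_j$ with factor $\gamma_j$.

\begin{prop}\label{prop:F}
There is a function $F_\bz:\mathbb P^N\to\C$, Lipschitz locally uniformly in $\bz$, with the following property. Let $q$ be a Schwartz solution with all $a_q(z_j)\ne0$, and put $\Psi_j=\Phi_q^-(z_j)-\gamma_j\Phi_q^+(z_j)$. Then the solution of \eqref{nls} with initial datum $\B_{\bz,\bg}\,q(\cdot,0)$ is
\begin{equation}\label{F}
 u=q+F_\bz\big(\Pi[\Psi_1],\dots,\Pi[\Psi_N]\big).
\end{equation}
\end{prop}

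\begin{proof}
Apply Lemma \ref{lem:darboux} $N$ times. In the $k$-th step use $\zeta=z_k$ and $\psi=M_k\Psi_k$, where $M_k=D_{k-1}(z_k)\cdots D_1(z_k)$ and $D_j$ is the matrix from the $j$-th step. The matrix $M_k$ is invertible because the $z_j$ are distinct, and
\[
 \Pi[M_k\Psi_k]=\frac{M_k\Pi[\Psi_k]M_k^*}{\tr(M_k\Pi[\Psi_k]M_k^*)}.
\]
By induction this is a smooth function of $\bz$ and $\Pi[\Psi_1],\dots,\Pi[\Psi_k]$. So the outcome is a smooth solution of the form \eqref{F}, with $F_\bz=4\sum_k\im z_k\,\Pi[M_k\Psi_k]_{12}$. The Lipschitz property holds because $\mathbb P^N$ is compact.

By Lemma \ref{lem:add}, at time $t$ this solution equals $\B_{\bz,\bg(t)}\,q(\cdot,t)$ with $\gamma_j(t)=\gamma_je^{4\ii z_j^2t}$. Hence it lies in $C(\R;L^2)$. Since $u-q$ is bounded, it is the solution described in (A).
\end{proof}

For $q=0$ we have $m^-=e_1$, $m^+=e_2$, $a=1$ and $b=0$. Therefore the $N$-soliton with parameters $(z_j;c_j)$ has initial datum $\B_{\bz,\bg}\,0$, where $\gamma_j=c_jA_\bz'(z_j)$, and it is given by
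\begin{equation}\label{soliton}
 F_\bz(P_1,\dots,P_N),\qquad P_j=\Pi\big[(1,-\gamma_je^{\phi(z_j)})^T\big].
\end{equation}

\section{The Decay of Small Solutions}\label{sec:small}

In this section and the next, $q$ is a Schwartz solution and $\delta=\|q(\cdot,0)\|_{L^{2,s}}$. The constants do not depend on $q$. We put $\nu=(2s-1)/4>0$ and define $v$, for $t>0$, by
\begin{equation}\label{v}
 q(x,t)=t^{-1/2}e^{\ii x^2/4t}\,v(x/t,t).
\end{equation}
The formula $\|g\|_{\dot H^s}^2=c_s\iint|g(x+h)-g(x)|^2|h|^{-1-2s}\,dx\,dh$ gives at once
\begin{equation}\label{product}
 \|gh\|_{\dot H^s}\le\|g\|_{L^\infty}\|h\|_{\dot H^s}+\|h\|_{L^\infty}\|g\|_{\dot H^s}.
\end{equation}
The following estimate and its proof are essentially those of Hayashi and Naumkin \cite{HN}; see also \cite{LS,IT}. We include the argument because our data are assumed small only in $L^{2,s}$.

\begin{prop}\label{prop:small}
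If $\delta$ is small enough, then for $t\ge1$
\[
 \|v(t)\|_{L^\infty}=t^{1/2}\|q(t)\|_{L^\infty}\le C\delta,\qquad \|v(t)\|_{H^s}\le C\delta t^{\nu/4}.
\]
\end{prop}

\begin{proof}
The function $v(y,t)$ solves $\ii v_t+t^{-2}v_{yy}+2t^{-1}|v|^2v=0$. Hence $f=e^{\ii\partial_y^2/t}v$ satisfies
\begin{equation}\label{f}
 \ii f_t=-2t^{-1}e^{\ii\partial_y^2/t}(|v|^2v).
\end{equation}
The explicit kernel of the free evolution gives
\[
 f(y,t)=(4\pi\ii)^{-1/2}\int e^{-\ii xy/2}\big(e^{-\ii t\partial_x^2}q(t)\big)(x)\,dx,
\]
so $\lim_{t\downarrow0}\|f(t)\|_{H^s}\le C\delta$. By \eqref{product} and \eqref{f}, $\|f_t\|_{H^s}\le C\|q\|_{L^\infty}^2\|f\|_{H^s}$. Gronwall's inequality and (A) yield
\begin{equation}\label{gronwall}
 \|v(t)\|_{H^s}=\|f(t)\|_{H^s}\le C\delta\exp\Big(C_1\int_1^t\|v(\tau)\|_{L^\infty}^2\frac{d\tau}\tau\Big),\qquad t\ge1.
\end{equation}
In particular $\|v(1)\|_{L^\infty}+\|f(1)\|_{L^\infty}\le C\delta$. Next, by the Cauchy--Schwarz inequality in frequency,
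\begin{equation}\label{close}
 \|(e^{\ii\partial_y^2/t}-1)g\|_{L^\infty}\le C\Big(\int\min(1,k^2/t)^2|k|^{-2s}\,dk\Big)^{1/2}\|g\|_{\dot H^s}\le Ct^{-\nu}\|g\|_{\dot H^s}.
\end{equation}
Applying this to $g=|v|^2v$ and to $g=v$, we can write \eqref{f} as
\[
 \ii f_t=-2t^{-1}|f|^2f+R,\qquad \|R\|_{L^\infty}\le Ct^{-1-\nu}\|v\|_{H^s}^3 .
\]
The first term on the right does not change $|f|$, so $|f(y,t)|\le|f(y,1)|+\int_1^t\|R\|_{L^\infty}\,d\tau$.

Fix $\kappa>0$ with $C_1\kappa^2\le\nu/4$, and suppose that $\|v\|_{L^\infty}\le\kappa$ on $[1,T]$. On this interval \eqref{gronwall} gives $\|v\|_{H^s}\le C\delta t^{\nu/4}$. Thus $\|R\|_{L^\infty}\le C\delta^3t^{-1-\nu/4}$ and $\|f\|_{L^\infty}\le C\delta$. By \eqref{close}, $\|v\|_{L^\infty}\le C\delta$, with $C$ independent of $T$. For small $\delta$ this is less than $\kappa/2$, so by continuity the bounds hold for every $T$.
\end{proof}

\section{The Riccati Equation}\label{sec:riccati}

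We come to the main estimate. The conservation law \eqref{law} used in it is classical \cite{ZS,WSK}. Averaging over the length $\sqrt t$ is in the spirit of the wave packet method of Ifrim and Tataru \cite{IT}.

\begin{prop}\label{prop:L}
Fix $\eta_0>0$. Let $\delta$ be small enough and let $z=\xi+\ii\eta$ with $\eta\ge\eta_0$. Then the Jost functions of $q(\cdot,t)$ at $z$ have the form
\begin{equation}\label{form}
 m^-=e^{L}\binom1w,\qquad m^+=\frac{a_q(z)\,e^{-L}}{1-w\tilde w}\binom{\tilde w}1,
\end{equation}
and there are numbers $\ell^\pm$ such that, for all $x\in\R$ and $\pm t\ge1$,
\begin{gather}
 |w|+|\tilde w|\le C\delta|t|^{-1/2},\qquad |L|+|\ell^\pm|+|a_q(z)-1|\le C\delta^2,\label{easy}\\
 |L(x,t)-\ell^\pm|\le C\delta^2|t|^{-1/2}\big(1+|x+4\xi t|\big).\label{hard}
\end{gather}
\end{prop}

\begin{proof}
The function $\overline{q(x,-t)}$ also solves \eqref{nls}, and its Jost functions at $-\bar z$ are $\overline{m^\pm(x,-t;z)}$. So it is enough to consider $t\ge1$.

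\emph{Step 1: the size of $w$ and $L$.} Put $w=m_2^-/m_1^-$, which tends to $0$ as $x\to-\infty$. On the largest interval $(-\infty,x_0)$ on which $m_1^-\ne0$ and $|w|<1$, the first Lax equation gives
\begin{equation}\label{riccati}
 w_x=2\ii zw-\bar q-qw^2,\qquad m_1^-=e^L,\qquad L=\int_{-\infty}^xqw\,dy .
\end{equation}
With $k_z$ as in \eqref{kz}, it follows that $w=-k_z*(\bar q+qw^2)$ there. Hence
\[
 |w|\le2|k_z|*|q|\le2\|k_z\|_{L^2}\|q\|_{L^2}\le C\delta<1/2 .
\]
Therefore $x_0=+\infty$, and $\|w\|_{L^p}\le\eta^{-1}\|q\|_{L^p}$ for $p=2,\infty$. Starting from $+\infty$, we get the same bounds for $\tilde w=m_1^+/m_2^+$. Now \eqref{form} follows from $a_q=\det[m^-,m^+]$. Moreover $|L|\le\|q\|_{L^2}\|w\|_{L^2}\le C\delta^2$, and $a_q=e^{L(+\infty,t)}$. Together with Proposition \ref{prop:small}, this proves \eqref{easy} except for the bound on $\ell^+$.

\emph{Step 2: the conservation law.} The Galilean transform $e^{2\ii\xi x-4\ii\xi^2t}q(x-4\xi t,t)$ is a Schwartz solution with the same $\delta$. By \eqref{riccati}, its function $L$ at the point $\ii\eta$ is $L(x-4\xi t,t)$. So we may assume $\xi=0$.

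The second Lax equation for $\Phi^-$ gives $L_t=\ii|q|^2+(2zq+\ii q_x)w$. Eliminating $zw$ by means of \eqref{riccati}, we find
\begin{equation}\label{law}
 L_x=qw,\qquad L_t=\ii\,(q_xw-qw_x-q^2w^2).
\end{equation}
Fix a real $\theta\in C_c^\infty(\R)$ with $\int\theta^2=1$, and put
\[
 I(t)=\int\theta(y)^2L(\sqrt t\,y,t)\,dy,\qquad \chi(x)=\theta(x/\sqrt t).
\]
Since $|L_x|\le C\delta^2/t$, we have $|L(x,t)-I(t)|\le C\delta^2(|x|+\sqrt t)/t$. It is therefore enough to prove
\begin{equation}\label{goal}
 |I'(t)|\le C\delta^2t^{-3/2},
\end{equation}
for then $\ell^+=\lim_{t\to\infty}I(t)$ exists, is $O(\delta^2)$, and satisfies \eqref{hard}.

On the support of $\chi$, both $\frac x{2t}L_x$ and $q^2w^2$ are $O(\delta^2t^{-3/2})$. Also, $\chi^2(q_xw-qw_x)=(\chi q)_x\,\chi w-\chi q\,(\chi w)_x$. Thus
\[
 I'(t)=t^{-1/2}\int\chi^2\Big(L_t+\frac x{2t}L_x\Big)dx=2\ii t^{-1/2}\int(\chi q)_x\,\chi w\,dx+O(\delta^2t^{-3/2}).
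\]
By Plancherel's theorem, \eqref{goal} follows once we know that
\begin{equation}\label{half}
 \|\chi q\|_{\dot H^{1/2}}+\|\chi w\|_{\dot H^{1/2}}\le C\delta t^{-1/2}.
\end{equation}

\emph{Step 3: proof of \eqref{half}.} By \eqref{v},
\[
 (\chi q)(\sqrt t\,y)=t^{-1/2}\,\theta(y)e^{\ii y^2/4}\,v(y/\sqrt t,t).
\]
The $\dot H^{1/2}$ norm is invariant under dilations and is dominated by the $H^s$ norm, and $\theta(y)e^{\ii y^2/4}$ is a fixed test function. So \eqref{product} and Proposition \ref{prop:small} give
\begin{align*}
 t^{1/2}\|\chi q\|_{\dot H^{1/2}}&\le C\big(\|v\|_{L^\infty}+\|v(\cdot/\sqrt t,t)\|_{\dot H^s}\big)\\
 &=C\big(\|v\|_{L^\infty}+t^{-\nu}\|v\|_{\dot H^s}\big)\le C\delta .
\end{align*}
For $\chi w$ we use \eqref{riccati} in the form
\[
 (\partial_x+2\eta)(\chi w)=-\chi\bar q+g,\qquad g=\chi_xw-\chi qw^2 .
\]
Here $|g|\le C\delta/t$, and $g$ is supported in an interval of length $C\sqrt t$. Hence $\|g\|_{L^2}\le C\delta t^{-3/4}$. The multipliers $(\ii k+2\eta)^{-1}$ and $|k|^{1/2}(\ii k+2\eta)^{-1}$ are bounded, so
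\[
 \|\chi w\|_{\dot H^{1/2}}\le C\big(\|\chi q\|_{\dot H^{1/2}}+\|g\|_{L^2}\big)\le C\delta t^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We have $u^{(sol)}(\cdot,0)=\B_{\bz,\bg}\,0$ with $\gamma_j=c_jA_\bz'(z_j)$. If $\varepsilon_0$ is small, $N$ applications of Lemma \ref{lem:remove} give
\begin{equation}\label{undress}
 u_0=\B_{\bz',\bg'}\,q_0,\qquad \|q_0\|_{L^{2,s}}+|\bz'-\bz|+|\bg'-\bg|\le C\epsilon .
\end{equation}

Assume first that $q_0\in\mathcal S$, and let $q$ be the solution with this initial datum. Apply Proposition \ref{prop:L} at each $z_j'$, with $\eta_0=\frac12\min_j\im z_j$, and call the resulting limits $\ell_j^\pm$. Define
\begin{equation}\label{params}
 \gamma_j^\pm=\gamma_j'\,a_q(z_j')\,e^{-2\ell_j^\pm},\qquad c_j^\pm=\gamma_j^\pm/A_{\bz'}'(z_j').
\end{equation}
Then \eqref{main2} follows from \eqref{undress} and \eqref{easy}. Let $u^{(sol)}_\pm$ be the $N$-soliton with parameters $(z_j';c_j^\pm)$. By \eqref{F} and \eqref{soliton},
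\[
 u=q+F_{\bz'}\big(\Pi[\Psi_1],\dots,\Pi[\Psi_N]\big),\qquad u^{(sol)}_\pm=F_{\bz'}\big(\Pi[(1,\mu_1)^T],\dots,\Pi[(1,\mu_N)^T]\big),
\]
where $\Psi_j=\Phi_q^-(z_j')-\gamma_j'\Phi_q^+(z_j')$ and $\mu_j=-\gamma_j^\pm e^{\phi(z_j')}$. We know that $F_{\bz'}$ is Lipschitz, and that $|q|\le C\epsilon|t|^{-1/2}$ by Proposition \ref{prop:small} and time reversal. So \eqref{main1} reduces to
\begin{equation}\label{lines}
 \big\|\Pi[\Psi_j]-\Pi[(1,\mu_j)^T]\big\|\le C\epsilon|t|^{-1/2},\qquad x\in\R,\ \pm t\ge1 .
\end{equation}

Fix $j$, drop it from the notation, and write $z_j'=\xi+\ii\eta$. By \eqref{form}, $\Psi$ is parallel to
\[
 M\binom{1}{\mu e^{E}},\qquad M=\begin{pmatrix}1&\tilde w/(1-w\tilde w)\\ w&1/(1-w\tilde w)\end{pmatrix},\qquad E=2(\ell^\pm-L).
\]
In the operator norm, $\|\Pi[\psi]-\Pi[\varphi]\|=|\det[\psi,\varphi]|/(|\psi||\varphi|)$. It follows that dropping $M$ changes the projection by at most $\|M-1\|\le C\epsilon|t|^{-1/2}$. Since $E$ is bounded, it also follows that replacing $\mu e^E$ by $\mu$ changes the projection by at most
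\[
 C|E|\,\frac{|\mu|}{1+|\mu|^2}\le C\epsilon^2|t|^{-1/2}\big(1+|x+4\xi t|\big)\,e^{-2\eta|x+4\xi t|}\le C\epsilon^2|t|^{-1/2}.
\]
Here we used \eqref{hard} and $|\mu|=|\gamma^\pm|e^{-2\eta(x+4\xi t)}$, with $|\gamma^\pm|$ bounded above and below. This proves \eqref{lines}.

For general $q_0$, choose $q_0^n\in\mathcal S$ with $q_0^n\to q_0$ in $L^{2,s}$ and $\|q_0^n\|_{L^{2,s}}\le\|q_0\|_{L^{2,s}}$. The solutions $u^n$ with data $\B_{\bz',\bg'}\,q_0^n$ satisfy \eqref{main1} and \eqref{main2} with poles $z_j'$, some coupling constants $c_j^{\pm,n}$, and a constant $C$ independent of $n$. By Lemma \ref{lem:add} and (A), $u^n(\cdot,t)\to u(\cdot,t)$ in $L^2$ for every $t$. After passing to a subsequence the $c_j^{\pm,n}$ converge, and then the corresponding solitons converge pointwise by \eqref{soliton}. Both estimates persist in the limit. \qed

\begin{rem}
The solitons never had to be separated from one another. Their interaction is contained in $F_{\bz'}$, which is controlled by the compactness of $\mathbb P^N$. This is why the estimates remain uniform when a perturbation splits a bound state into solitons with nearly equal velocities.
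\end{rem}

\section{The Coupling Constants}\label{sec:constants}

\begin{prop}
If $\varepsilon_0$ is small enough, the $z_j'$ are exactly the poles of $u_0$, and \eqref{Lambda} holds.
\end{prop}

\begin{proof}
The Neumann series for \eqref{volterra} gives $|a_{q_0}-1|\le e^{\|q_0\|_{L^1}}-1<1/2$ on $\im z\ge0$. Since $a_{u_0}=A_{\bz'}a_{q_0}$, the poles of $u_0$ are the $z_j'$, and $c_j'=\gamma_j'/(A_{\bz'}'(z_j')a_{q_0}(z_j'))$. For real $z$ the matrix $U$ is skew-Hermitian, so $|a|^2+|b|^2=1$. Hence
\[
 \rho:=\log(1+|r|^2)=-\log|a_{q_0}|^2\qquad\text{on }\R .
\]

Let $q_0\in\mathcal S$. By \eqref{params}, $c_j^\pm=c_j'\big(a_{q_0}(z_j')e^{-\ell_j^\pm}\big)^2$. Fix $\im z\ge\eta_0$ and $\xi\in[-\infty,\infty)$, and let $t\to+\infty$. We have $\|w+k_z*\bar q\|_{L^2}=O(t^{-1})$, so \eqref{riccati} and \eqref{v} give
\[
 L(-4\xi t,t)=-\int_0^\infty e^{2\ii zh-\ii h^2/4t}\int_{-\infty}^{-4\xi}e^{\ii yh/2}\,v(y,t)\,\overline{v(y-h/t,t)}\,dy\,dh+O(t^{-1}).
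\]
Since $\|v(\cdot-h/t,t)-v(\cdot,t)\|_{L^2}\le C(h/t)^st^{\nu/4}$, we may drop the shift $h/t$ and the term $h^2/4t$ at the cost of $o(1)$. Integrating in $h$ and putting $y=-4\lambda$, we obtain
\[
 L(-4\xi t,t)=-\frac1{2\pi\ii}\int_\xi^\infty\frac{\rho_t(\lambda)}{\lambda-z}\,d\lambda+o(1),\qquad \rho_t(\lambda)=4\pi|v(-4\lambda,t)|^2 .
\]
As $\|\rho_t\|_{L^2}\le C\delta^2$, there is a weak limit $\rho_\infty\in L^2$ along some sequence $t\to\infty$. The choice $\xi=-\infty$ gives
\[
 a_{q_0}(z)=\exp\Big(-\frac1{2\pi\ii}\int_\R\frac{\rho_\infty(\lambda)}{\lambda-z}\,d\lambda\Big)
\]
for $\im z\ge\eta_0$, and hence on $\C^+$ by analyticity. Thus $-\log|a_{q_0}|^2$ is the Poisson integral of $\rho_\infty$. Taking boundary values shows that $\rho_\infty=\rho$. The choice $z=z_j'$, $\xi=\re z_j'$ now gives
\[
 \ell_j^+=-\frac1{2\pi\ii}\int_{\re z_j'}^\infty\frac{\rho(\lambda)}{\lambda-z_j'}\,d\lambda .
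\]
Time reversal replaces $\rho(\lambda)$ by $\rho(-\lambda)$, and yields the same formula for $\ell_j^-$ with the integral taken over $(-\infty,\re z_j')$. Therefore $a_{q_0}(z_j')e^{-\ell_j^\pm}=\Lambda_j^\pm$.

For general $q_0$ use the sequence $q_0^n$ of Section \ref{sec:proof}. Then $a_{q_0^n}\to a_{q_0}$ uniformly on $\im z\ge0$. The corresponding functions $\rho^n$ are bounded in $L^2$ and converge uniformly to $\rho$, so they converge weakly in $L^2$. Hence \eqref{Lambda} passes to the limit.
\end{proof}

\end{document}
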